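# Double affine Hecke algebras, discrete logarithms, and Morita equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n(q,t)$ be the double affine Hecke algebra of $GL_n$, with $q$ not a root of unity. We prove that its Morita equivalence class determines $q$ up to inversion, and $t$ up to inversion and multiplication by powers of $q$. We also determine all isomorphism classes, and all Morita classes when $t^j\notin q^{\mathbf Z}$ for $1\le j\le n$. No transcendence hypothesis is needed. The proof reduces the algebra modulo primes at which $t$ becomes a power of $q$, and reads off the exponent from the dimensions of simple modules.

## 1. Introduction

This paper concerns the problem of recovering the parameters of a double affine Hecke algebra from its category of modules. We solve it for $GL_n$, for every $t$ and every $q$ that is not a root of unity. The same argument classifies these algebras up to isomorphism. All isomorphisms and equivalences are linear over the ground field.

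### 1.1. The algebras and their parameters

**Definition 1.1** (Cherednik [3]). For $n\ge2$ and $q,t\in\mathbf C^\times$, the algebra $H_n(q,t)$ is generated by commuting elements $x_1^{\pm1},\dots,x_n^{\pm1}$, by $\pi^{\pm1}$, and by elements $T_1,\dots,T_{n-1}$ satisfying the braid relations, subject to
$$(T_i-t)(T_i+1)=0,\qquad T_ix_iT_i=tx_{i+1},\qquad T_ix_j=x_jT_i\quad(j\ne i,i+1),\tag{1}$$
$$\pi x_{j+1}\pi^{-1}=x_j,\quad \pi x_1\pi^{-1}=q^{-1}x_n,\quad \pi T_{i+1}\pi^{-1}=T_i,\quad \pi^2T_1\pi^{-2}=T_{n-1}.\tag{2}$$

The definition makes sense over any commutative ring in which $q$ and $t$ are units. The substitutions $T_i\mapsto-tT_i$ and $(x_j,T_i)\mapsto(x_j^{-1},T_i^{-1})$ give
$$H_n(q,t)\cong H_n(q,t^{-1}),\qquad H_n(q,t)\cong H_n(q^{-1},t^{-1}).\tag{3}$$

**Theorem 1.2.** *Let $n,n'\ge2$ and $q,t,q',t'\in\mathbf C^\times$, with $q$ not a root of unity.*

*(a) If $H_n(q,t)$ and $H_{n'}(q',t')$ are Morita equivalent, then*
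$$n'=n,\qquad q'=q^{\pm1},\qquad t'\in t^{\pm1}q^{\mathbf Z}.\tag{4}$$

*(b) They are isomorphic if and only if $n'=n$, $q'=q^{\pm1}$ and $t'=t^{\pm1}$.*

The signs are independent. Part (a) has a converse outside finitely many cosets of $q^{\mathbf Z}$.

**Theorem 1.3.** *Suppose in addition that $t^j\notin q^{\mathbf Z}$ for $1\le j\le n$. Then $H_n(q,t)$ is simple, and it is Morita equivalent to $H_{n'}(q',t')$ if and only if (4) holds.*

**Remark 1.4.** Some restriction is needed for the converse: Remark 5.1 shows that $H_n(q,-1)$ and $H_n(q,-q)$ are inequivalent. We do not decide which shifts of $t$ give equivalences inside the excluded cosets, and we do not treat other root systems.

### 1.2. Discrete logarithms as dimensions

The invariant behind Theorem 1.2 appears in positive characteristic, where the algebra is finite over its centre.

**Theorem 1.5.** *Let $F$ be algebraically closed of characteristic $p>n$. Let $q\in F^\times$ have order $N$, and let $t=q^k$ with $0\le k\le N/2$. Put $D=n!\,N^n$, and let $Z$ be the centre of $H_n(q,t)$.*

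*(a) There is a closed subset of $\operatorname{Spec}Z$ of dimension at most $2n-4$ such that every simple module with central character outside it has dimension $D$ or $D(\frac12\pm\frac kN)$.*

*(b) If $k<N/2$, the central characters of simple modules of dimension $D(\frac12-\frac kN)$ contain a constructible set of dimension $2n-2$.*

A Morita equivalence need not preserve dimensions. We show, however, that the reductions of a fixed equivalence over $\mathbf C$ change them by only $O(N^{n-1})$, uniformly in the prime. The discrete logarithm $k$ therefore changes by a bounded amount. The resulting congruences at infinitely many primes force an equality in $\mathbf C$.

### 1.3. Earlier work

Hodges [7] classified the minimal primitive quotients of $U(\mathfrak{sl}_2)$ up to Morita equivalence. Berest, Etingof and Ginzburg [1] treated the rational Cherednik algebras of $S_n$, which are degenerations of our algebras. For transcendental $c$ they proved that $H_c$ and $H_{c'}$ are isomorphic exactly when $c'=\pm c$, and Morita equivalent exactly when $c'\in\pm c+\mathbf Z$. These arguments use the trace on $K_0$. For the quantum torus, which corresponds to $n=1$, see Berest, Ramadoss and Tang [2]. We know of no earlier classification of the algebras $H_n(q,t)$ for general $n$, even for generic parameters.

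Several ingredients of our proof have precedents.

- Tikaradze [13] uses centres modulo large primes to obtain invariants of algebras in characteristic zero.
- Centres of double affine Hecke algebras at roots of unity were studied by Oblomkov [10] and Varagnolo–Vasserot [14].
- Intertwiners and modules with one-dimensional weight spaces go back to Cherednik [3]; see also [12].
- Our rank estimate is a quantitative form of the Følner argument for amenable groups, as in Elek [5].
- The proof of Theorem 1.3 uses the residue description of Ginzburg, Kapranov and Vasserot [6].

### 1.4. Plan of the paper

Section 2 sets up weights and intertwiners. Section 3 studies roots of unity and proves Theorem 1.5. Section 4 reduces a Morita equivalence to finite fields, and Section 5 deduces Theorem 1.2. Theorem 1.3 is proved in Section 6.

## 2. Weights and intertwiners

In this section $H=H_n(q,t)$ is taken over an algebraically closed field $F$ of any characteristic.

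### 2.1. Preliminaries on the algebra

The group $W=\mathbf Z^n\rtimes S_n$ acts on $\mathbf R^n$ by translations $\tau^\lambda$ and permutations. It acts on $(F^\times)^n$ by permutations and by $\tau^\lambda y=(q^{\lambda_i}y_i)_i$.

The *cells* $w\Sigma$, where $\Sigma=\{0<u_1<\dots<u_n<1\}$, tile $\mathbf R^n$. The neighbours of $\Sigma$ are $s_i\Sigma$ for $1\le i<n$, and $\pi^{\pm1}\Sigma$, where $s_i=(i\ i+1)$ and $\pi u=(u_2,\dots,u_n,u_1+1)$.

A *root* is a triple $\alpha=(a,b,m)$ with $a\ne b$ and $m\in\mathbf Z$. It has a *wall* $u_a-u_b=m$ and a monomial $x^\alpha=q^{-m}x_a/x_b$. It is *positive* if $u_a-u_b<m$ on $\Sigma$. Let $I(w)$ be the set of positive roots whose walls separate $\Sigma$ from $w\Sigma$. Its cardinality is the length of $w$.

Map $H$ to the crossed product $\mathcal A=F(x)\rtimes W$ by
$$T_i\longmapsto\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,s_i+\frac{(1-t)x_{i+1}}{x_i-x_{i+1}}.\tag{5}$$
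The product $T_w$ along a reduced word for $w$ in the $s_i$ and $\pi^{\pm1}$ maps to
$$\prod_{\alpha\in I(w)}\frac{tx^\alpha-1}{x^\alpha-1}\cdot w+\text{terms of smaller length}.\tag{6}$$
The elements $x^\lambda T_w$ span $H$. By (6) they form a basis, and $H\subset\mathcal A$. The same basis works over any integral domain, so the construction commutes with base change.

We use the following standard facts; see [3, §§1.4, 3.7] and [9, Chapters 3–4]. There are commuting units $Y_1,\dots,Y_n\in H$ such that:

- (Y1) The elements $x^\lambda T_\sigma Y^\mu$, with $\sigma\in S_n$, form a basis.
- (Y2) An anti-involution of $H$ exchanges $x_i$ with $Y_i^{\epsilon}$, for a fixed sign $\epsilon$.
- (Y3) Up to a nonzero scalar, $Y^\lambda$ is obtained from a reduced word for $\tau^\lambda$ by replacing each $s_i$ by $T_i$ or $T_i^{-1}$.

### 2.2. Chambers

The intertwiners are
$$\phi_i=(x_i-x_{i+1})T_i+(t-1)x_{i+1}=(tx_i-x_{i+1})s_i.$$
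We have
$$\phi_i^2=(tx_i-x_{i+1})(tx_{i+1}-x_i),\qquad T_ix_i-x_{i+1}T_i=(1-t)x_{i+1}.\tag{7}$$
Taking products of the $\phi_i$ and $\pi^{\pm1}$ shows that
$$\text{for each }w\in W\text{ there is a nonzero }f\in F[x^{\pm1}]\text{ with }fw\in H.\tag{8}$$

For a finite-dimensional module $V$ and $y\in(F^\times)^n$, let $V_y$ be the generalized eigenspace of the $x_j$ with eigenvalues $y_j$. An element $fw\in H$ maps $V_y$ to $V_{wy}$.

Fix $\chi\in(F^\times)^n$, and put $\chi(u)=w^{-1}\chi$ for $u\in w\Sigma$. Passing to a neighbouring cell changes this weight by $\pi^{\pm1}$ or by some $s_i$. In the second case we cross a wall $u_a-u_b=m$, and the two exchanged entries have ratio $(q^{-m}\chi_a/\chi_b)^{\pm1}$.

Call this wall *critical* if $q^{-m}\chi_a/\chi_b=t^{\pm1}$. The *chambers* are the components of the complement of the critical walls. By (7), the weight spaces $V_{\chi(u)}$ for $u$ in one chamber are identified by invertible products of the $\phi_i$ and $\pi^{\pm1}$. In particular, $\dim V_{\chi(u)}$ is constant on chambers.

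## 3. The algebra at a root of unity

Throughout this section, $F$ is algebraically closed of characteristic $p>n$, and $q$ has finite order $N$. Put
$$\xi_i=x_i^N,\qquad z_i=\tau^{Ne_i},\qquad B=F[\xi^{\pm1}]^{S_n},\qquad L=\operatorname{Frac}B.$$

### 3.1. The centre

The ring $B$ is central. By (Y2), so is $B_Y=F[Y^{\pm N}]^{S_n}$. By (Y1), $H$ and its centre $Z$ are finite over their subring $B\otimes B_Y$. Thus $\dim Z=2n$, and all simple modules are finite-dimensional. By (8),
$$H\otimes_BL=\mathcal A,\qquad Z\otimes_BL=\bigl(F(\xi)[z^{\pm1}]\bigr)^{S_n}.\tag{9}$$

**Lemma 3.1.** *(a) The central simple algebra $H\otimes_Z\operatorname{Frac}Z$ has index $N^n$.*

*(b) Put $\theta=t^N$. The $r$th elementary symmetric function of the $Y_i^N$ is a nonzero scalar multiple of*
$$E_r=\sum_{|J|=r}\ \prod_{i\in J,\ j\notin J}\frac{\theta\xi_i-\xi_j}{\xi_i-\xi_j}\ \prod_{i\in J}z_i.$$

*Proof.* (a) The algebra is $\mathcal D\rtimes S_n$, where $\mathcal D$ is the division ring of fractions of the quantum torus $F[x^{\pm1}]\rtimes\mathbf Z^n$. The degree of $\mathcal D$ is $N^n$, and $S_n$ acts faithfully on its centre $F(\xi,z)$. By Galois descent, $\mathcal D\rtimes S_n=M_{n!}(\mathcal D^{S_n})$, and the division algebra $\mathcal D^{S_n}$ has degree $N^n$.

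(b) By (9), the symmetric function is supported on translations $\tau^{N\mu}$. By (Y3), these satisfy $\sum\mu_i=r$ and have length at most $Nr(n-r)$. The length of $\tau^{N\mu}$ is $N\sum_{i<j}|\mu_i-\mu_j|$, so $\mu$ is the indicator vector of a set $J$ of size $r$.

Hence only the leading terms in (Y3) contribute. In (6), each pair $i\in J$, $j\notin J$ supplies $N$ consecutive walls, whose factors multiply to $(\theta\xi_i-\xi_j)/(\xi_i-\xi_j)$. The remaining scalar is independent of $J$ by $S_n$-invariance. ∎

The centre detects whether $t$ is a power of $q$.

**Proposition 3.2.** *If $H_n(q,t)$ and $H_n(q,t_0)$ have isomorphic centres and $t_0\in\langle q\rangle$, then $t\in\langle q\rangle$.*

*Proof.* For the parameter $t_0$, the $E_r$ are the elementary symmetric functions of the $z_i$. The normalization of that centre is therefore $F[\xi^{\pm1},z^{\pm1}]^{S_n}$.

From now on, all notation refers to the parameter $t$. By hypothesis, the normalization of $Z$ is $S^{S_n}$, where $S=F[\mathbf T]$ for a torus $\mathbf T$ on which $S_n$ acts freely outside codimension two.

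By (9), the geometric generic fibre of $\operatorname{Spec}Z\to\operatorname{Spec}B$ is the torus $\operatorname{Spec}\bar L[z^{\pm1}]$. Purity of the branch locus shows that $\operatorname{Spec}(S\otimes_B\bar L)$ is an étale $S_n$-cover of it. Let $G$ be a connected component of this cover. Since $p\nmid n!$, the variety $G$ is a torus, and the covering is an isogeny up to translation.

Now $G$ is closed in $\mathbf T_{\bar L}$. A morphism between tori is a translate of a homomorphism, so $G$ is a coset of a subtorus $\mathbf T_0$, necessarily defined over $F$. The functions $z_i$ on $G$ are eigenvectors for $\mathbf T_0$ with distinct characters. The restriction map $S\to\bar L[G]$ is injective and $\mathbf T_0$-equivariant.

It follows that each summand of $E_1$, and each summand of $E_{n-1}/E_n$, lies in $S$. Multiplying those that involve $z_1$ and $z_1^{-1}$ gives
$$f=\prod_{j>1}\frac{(\theta\xi_1-\xi_j)(\theta\xi_j-\xi_1)}{(\xi_1-\xi_j)(\xi_j-\xi_1)}\in S.$$
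Thus $f$ is integral over $B[E_1,\dots,E_{n-1},E_n^{\pm1}]$. The $E_r$ are algebraically independent over $\bar L$, and $f\in\bar L$. Setting every $E_r=1$ in an integral equation shows that $f$ is integral over $B$. But $f$ has a pole along $\xi_1=\xi_2$ unless $\theta=1$. ∎

### 3.2. Dimensions of simple modules

The weights of a simple module lie in one $W$-orbit, because $B=F[x^{\pm1}]^W$. Write $\Gamma_y$ for the stabilizer of $y$ in $W$.

**Lemma 3.3.** *If $V$ is simple, then $\dim V_y\le[\Gamma_y:N\mathbf Z^n]\le n!$.*

*Proof.* Complete $B$ at the character by which it acts on $V$. Then $F[x^{\pm1}]\otimes_B\widehat B$ is a product of local rings $\widehat O_y$, with idempotents $1_y$. The algebra $1_y(H\otimes_B\widehat B)1_y$ surjects onto $\operatorname{End}(V_y)$ and embeds in $(\widehat O_y\otimes_BL)\rtimes\Gamma_y$.

This last ring is free of rank $m=[\Gamma_y:N\mathbf Z^n]$ over the commutative subring $(\widehat O_y\otimes_BL)[N\mathbf Z^n]$. It therefore embeds in $m\times m$ matrices over a commutative ring. The Amitsur–Levitzki theorem gives $\dim V_y\le m$. ∎

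*Proof of Theorem 1.5(a).* Call a character of $B$ *good* if at most one pair of the values $\xi_i$ coincide, and likewise for $B_Y$. The characters that are not good form a closed set of codimension at least two. Hence the locus in $\operatorname{Spec}Z$ where both restrictions fail to be good has dimension at most $2n-4$.

Let $V$ be simple with central character outside this locus. After replacing $V$ by its dual via (Y2) if necessary, we may assume that its $B$-character is good. Choose $\chi$ in the orbit of its weights.

If the $\chi_i^N$ are distinct, there are no critical walls. The orbit has $D$ elements, each of multiplicity one by Lemma 3.3. So $\dim V=D$.

Otherwise we may take $\chi_1=\chi_2$. Then $\Gamma=\Gamma_\chi=N\mathbf Z^n\rtimes\langle s_1\rangle$, the orbit has $D/2$ elements, and the critical walls are $u_1-u_2\equiv\pm k\pmod N$. Up to $\Gamma$, the chambers are
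$$\mathcal C_0:\ |u_1-u_2|<k,\qquad\mathcal C_1:\ k<u_1-u_2<N-k.$$
Let $a,b\le2$ be the multiplicities on $\mathcal C_0$ and $\mathcal C_1$. Counting cells modulo $N\mathbf Z^n$ gives
$$\dim V=\frac D2\cdot\frac{2ka+(N-2k)b}{N}.\tag{10}$$
This settles the case $k=0$.

Suppose $k>0$. Then $\mathcal C_0$ contains a weight $y$ with $y_i=y_{i+1}$, and $T_i$ preserves $V_y$. Since $t\ne1$, the second relation in (7) shows that
$$\text{if }a\ne0,\text{ the }x_j\text{ do not all act as scalars on }V_y.\tag{11}$$
Thus $a\in\{0,2\}$, which settles $k=N/2$. For $0<k<N/2$, it remains to exclude $(a,b)=(2,0)$ and $(0,2)$.

We claim that in either case the $x_j$ act as scalars on every weight space. At a critical wall the intertwiner $\phi_i$ is zero. Since $t^2\ne1$, one factor of $\phi_i^2$ in (7) is invertible there, so the other vanishes. Hence $\delta=\prod_{i<j}(\xi_i-\xi_j)$ vanishes on that weight space. It commutes up to sign with the intertwiners and with $\pi$, so it vanishes on $V$.

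On any weight space, the $n-2$ operators $\xi_j$ with unrepeated eigenvalues are scalars, since $\prod_j(X-\xi_j)$ acts as a polynomial with scalar coefficients. The other two have scalar sum, and they are equal because $\delta=0$. As $p\nmid2N$, the claim follows. By (11), this excludes $(2,0)$.

Finally suppose $a=0$. Every $x_i-x_{i+1}$ is then invertible on $V$, so the image of $H$ is generated by the $x_j$, the $\phi_i$ and $\pi^{\pm1}$. Fix $y=\chi(u)$ with $u\in\mathcal C_1$.

A word in the $\phi_i$ and $\pi^{\pm1}$ traces a path of cells, and it kills $V_y$ if the path leaves $\mathcal C_1$. Each remaining word that returns to $V_y$ has the form $fw$, where $f(y)\ne0$ and $w$ lies in a fixed conjugate of the stabilizer of $\mathcal C_1$ in $\Gamma$. That stabilizer is abelian: it is generated by the translations $Ne_j$ for $j\ge3$ and by $(u_1,u_2)\mapsto(u_2+N,u_1)$.

For two such words we therefore have
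$$f'\,w'(f)\cdot(fw)(f'w')=f\,w(f')\cdot(f'w')(fw).$$
Both prefactors act on $V_y$ as $f(y)f'(y)\ne0$, so the two words commute there. By simplicity these words span $\operatorname{End}(V_y)$. Hence $b=1$. ∎

### 3.3. A family of small modules

*Proof of Theorem 1.5(b).* Take $\chi_1=\chi_2$ with $\chi_2^N,\dots,\chi_n^N$ distinct. Choose a character $\psi$ of $\Gamma$ with $\psi(s_1)=1$. It is determined by the values $\psi(z_1)=\psi(z_2),\psi(z_3),\dots,\psi(z_n)$, which are arbitrary. The pairs $(\chi,\psi)$ form a variety $P$ of dimension $2n-2$.

Induce the character $(\chi,\psi)$ from $F[x^{\pm1}]\rtimes\Gamma$ to $F[x^{\pm1}]\rtimes W$. The resulting module $M$ has one-dimensional weight spaces indexed by $W\chi$. Let $V$ be the sum of those belonging to $\mathcal C_1$. Its dimension is $D(\frac12-\frac kN)$.

If $k=0$, then $T_i=s_i$, and $V=M$ is an $H$-module. If $k>0$, each weight of $V$ has pairwise distinct entries. Formula (5) defines operators satisfying (1) on the sum of all $M_y$ for which $y$ has pairwise distinct entries.

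These operators preserve $V$. Indeed, at either wall of $\mathcal C_1$, the weight $y$ on the inner side has $y_i/y_{i+1}=q^k=t$. The coefficient of the transition to $s_iy$ is then
$$\frac{ty_{i+1}-y_i}{y_{i+1}-y_i}=0.$$
The operators $\pi^{\pm1}$ also preserve $V$, and (2) holds because (5) is compatible with conjugation by $\pi$.

Thus $V$ is an $H$-module. It is simple, since multiplicities in a submodule are constant on $\mathcal C_1$. Its matrices depend regularly on $(\chi,\psi)$, so central characters define a morphism $P\to\operatorname{Spec}Z$.

This morphism has finite fibres. A central character allows finitely many $\chi$ and finitely many simple modules. For fixed $\chi$, follow the paths in $\mathcal C_1$ given by translation by $N(e_1+e_2)$ and by $Ne_j$ for $j\ge3$. The corresponding words act on the initial weight space by $\psi(z_1)^{-2}$ and $\psi(z_j)^{-1}$, times nonzero factors independent of $\psi$. So the isomorphism class of $V$ leaves at most two choices of $\psi$. The image of $P$ therefore has dimension $2n-2$. ∎

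## 4. Reduction to finite fields

Let $H=H_n(q,t)$ and $H'=H_{n'}(q',t')$ be Morita equivalent over $\mathbf C$, with $q$ not a root of unity. Write
$$H'\cong eM_r(H)e$$
with $e$ a full idempotent.

### 4.1. Spreading out

Choose a finitely generated subring $R\subset\mathbf C$ in which $q,t,q',t',n!$ and $n'!$ are units. We may assume that $e$, the images of the generators of $H'$, and an expression $1=\sum a_ieb_i$ are defined over $R$.

Inserting this expression between the letters of a word shows that $eM_r(H_R)e$ is a finitely generated $R$-algebra. After enlarging $R$, the map $H'_R\to eM_r(H_R)e$ is therefore surjective. It is injective because $H'_R$ is free over $R$.

For each maximal ideal $\mathfrak p$ of $R$, we obtain a Morita equivalence $V\mapsto eV^r$ between the reductions $H_{\mathfrak p}$ and $H'_{\mathfrak p}$ over $\overline{R/\mathfrak p}$. Let $N=N_{\mathfrak p}$ be the order of $q$ modulo $\mathfrak p$.

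We will twice use the following observation. For any nonzero $f\in R$, there is a homomorphism from $R[1/f]$ to a number field under which $q$ does not become a root of unity. If $q$ is algebraic, any homomorphism to a number field works. If $q$ is transcendental, the image of $\operatorname{Spec}(R[1/f]\otimes\mathbf Q)$ in the $q$-line is cofinite.

**Lemma 4.1.** *We have $n'=n$ and $q'=q^{\pm1}$.*

*Proof.* Morita equivalence preserves the centre and the index of the generic central simple algebra. By §3.1, $n'=n$, and $q$ and $q'$ have the same order modulo every $\mathfrak p$.

Corrales-Rodrigáñez and Schoof [4, Theorem 1] proved the following for nonzero elements $a,b$ of a number field. If, for almost all primes and all $m\ge1$, the congruence $a^m\equiv1$ implies $b^m\equiv1$, then $b\in a^{\mathbf Z}$.

Suppose $f=(q'-q)(qq'-1)\ne0$, and specialize $R[1/f]$ as above. Each of $q,q'$ becomes a power of the other. Since $q$ has infinite order, $f$ maps to zero, a contradiction. ∎

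By (3), we may assume from now on that $q'=q$. The next lemma is a version of a theorem of Pólya [11].

**Lemma 4.2.** *For every nonzero $f\in R$ there is a maximal ideal $\mathfrak p$, not containing $f$, modulo which $t$ is a power of $q$.*

*Proof.* Specialize $R[1/f]$ into a ring of $S$-integers, with $q$ of infinite order. If the lemma failed, every $1-q^k/t$ would be an $S$-unit. The equation $a+b=1$ would then have infinitely many solutions in $S$-units, contrary to the Siegel–Mahler theorem. ∎

### 4.2. A uniform estimate for dimensions

**Proposition 4.3.** *After enlarging $R$, there is a constant $C$ such that*
$$\bigl|\dim eV^r-\dim V\bigr|\le CN^{n-1}$$
*for every $\mathfrak p$ and every simple $H_{\mathfrak p}$-module $V$.*

*Proof.* Let $\mathcal T=\mathbf C[x^{\pm1}]\rtimes\mathbf Z^n$, and let $\mathcal D$ be its division ring of fractions. By (8), the classical quotient ring of $H$ is $Q=\mathcal D\rtimes S_n$. It is simple because $W$ acts faithfully on $\mathbf C(x)$. Its simple module is $\mathcal D$, so it has length $n!$.

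The same holds for the quotient ring $eM_r(Q)e$ of $H'$. Consequently
$$eQ^r\cong Q,\qquad(1-e)Q^r\cong Q^{r-1}.$$

Let $(e_0,s)$ be either $(e,1)$ or $(1-e,r-1)$. There are matrices $U,U'$ over $Q$ with $Ue_0U'=1_s$. Clearing denominators and using (8), we find nonzero $g,g'\in\mathcal T$ such that $gU$ and $U'g'$ have entries in $H$. We may also arrange that every term $g_\lambda(x)\tau^\lambda$ of $g$, and every term of $g'$, lies in $H$. Enlarge $R$ so that all these elements are defined over it. Then
$$(gU)\,e_0\,(U'g')=gg'\,1_s.\tag{12}$$

We claim that $g$ has kernel of dimension $O(N^{n-1})$ on $V$, with a constant independent of $\mathfrak p$ and $V$. Let $\lambda_0$ be the lexicographically largest exponent in $g$. By (8), some left multiple of $g_{\lambda_0}\tau^{\lambda_0}$ in $H$ is a nonzero Laurent polynomial $h(x)$. Enlarge $R$ so that this identity is defined over $R$ and one coefficient of $h$ is a unit.

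The weights of $V$ lie in at most $n!$ cosets of $\langle q\rangle^n$, and $g$ preserves the part of $V$ belonging to each coset. Write the elements of one coset as $yq^\mu$, with $\mu\in\{0,\dots,N-1\}^n$. Discard $\mu$ if $h(yq^\mu)=0$, or if $\mu+\lambda$ leaves this box for some exponent $\lambda$ of $g$.

A nonzero polynomial of degree $d$ has at most $dN^{n-1}$ zeros on a product of $n$ sets of size $N$. So we discard $O(N^{n-1})$ weights, each of multiplicity at most $n!$ by Lemma 3.3.

On the sum of the remaining weight spaces, $g$ is injective. Indeed, if $v_\mu$ is the lexicographically largest nonzero component of $v$, then the component of $gv$ at $\mu+\lambda_0$ is $g_{\lambda_0}\tau^{\lambda_0}v_\mu$. This is nonzero because $h(x)v_\mu\ne0$.

This proves the claim, and the same argument applies to $g'$. By (12),
$$\dim eV^r\ge\dim V-O(N^{n-1}),\qquad\dim(1-e)V^r\ge(r-1)\dim V-O(N^{n-1}).$$
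The two left sides add up to $r\dim V$, which gives the proposition. ∎

## 5. Comparison of the parameters

*Proof of Theorem 1.2.* By Lemma 4.1 and (3), we may assume that $n'=n$ and $q'=q$. If $t=t'=-1$ there is nothing to prove. By symmetry we may therefore assume $t\ne-1$.

Let $C$ be as in Proposition 4.3. Invert in $R$ the element $t+1$ and the elements $q^j-1$ for $1\le j\le C$. Then $N_{\mathfrak p}>C$ for all $\mathfrak p$.

Take any $\mathfrak p$ modulo which $t$ is a power of $q$. The centres of $H_{\mathfrak p}$ and $H'_{\mathfrak p}$ are isomorphic, so Proposition 3.2 allows us to write
$$t\equiv q^{\pm k},\qquad t'\equiv q^{\pm k'}\pmod{\mathfrak p},\qquad0\le k<N/2,\quad0\le k'\le N/2.$$
By (3), Theorem 1.5 applies to both reductions.

The family in Theorem 1.5(b) for $H_{\mathfrak p}$ has dimension $2n-2$. It cannot be contained in the exceptional set of Theorem 1.5(a) for $H'_{\mathfrak p}$. Hence there is a simple module $V$ with
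$$\dim V=D\Bigl(\frac12-\frac kN\Bigr),\qquad\dim eV^r\in\Bigl\{D,\ D\Bigl(\frac12\pm\frac{k'}N\Bigr)\Bigr\}.\tag{13}$$

Proposition 4.3 rules out $\dim eV^r=D$, because $D/2>CN^{n-1}$. It then gives either $|k-k'|\le C$ or $k+k'\le C$. In both cases $|k-k'|\le C$. Thus $\mathfrak p$ contains
$$f=\prod_{|j|\le C}(t'-tq^j)(tt'-q^j).$$
The element $f$ does not depend on $\mathfrak p$, so $f=0$ by Lemma 4.2. This proves (a).

For an isomorphism we may take $r=1$, $e=1$ and $C=0$. Then $f=0$ says that $t'=t^{\pm1}$. The converse in (b) is (3). ∎

**Remark 5.1.** If $t'=-1$ in this argument, then $k'=N/2$. The only nonzero value of $\dim eV^r$ allowed by (13) is $D$, which was ruled out. So $H_n(q,-1)$ is not Morita equivalent to any $H_n(q,t)$ with $t\ne-1$.

## 6. Simplicity and shifts of the parameter

We work over $\mathbf C$ under the hypotheses of Theorem 1.3.

### 6.1. Simplicity

**Proposition 6.1.** *The algebra $H=H_n(q,t)$ is simple.*

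*Proof.* Let $\mathcal I$ be a nonzero ideal, and choose a nonzero element $\sum f_ww\in\mathcal I$ with as few terms as possible. By (8), we may assume $f_1\ne0$. Since $W$ acts faithfully on $\mathbf C(x)$, a commutator with some $x_j$ would be nonzero and shorter if any other term occurred. Hence $J=\mathcal I\cap\mathbf C[x^{\pm1}]$ is nonzero.

Suppose that $J$ has a zero $\chi$. For $f\in J$, the elements $\pi^{\pm1}f\pi^{\mp1}$ and $\phi_if\phi_i=s_i(f)\phi_i^2$ also lie in $J$. Therefore $J$ vanishes at $\chi(u)$ throughout the chamber containing $\Sigma$.

Join two indices $a,b$ when $\chi_a/\chi_b\in t^{\pm1}q^{\mathbf Z}$. In each component of this graph, a spanning tree lets us write $\chi_a=c\,t^{d_a}q^{v_a}$, with integers $d_a,v_a$ and $|d_a-d_b|\le n-1$. A critical wall $u_a-u_b=m$ gives
$$t^{d_a-d_b\pm1}q^{v_a-v_b-m}=1.$$
The exponent of $t$ has absolute value at most $n$, so it is zero by hypothesis. Hence $m=v_a-v_b$.

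All critical walls thus pass through the point $v$, and every chamber is an open cone. It follows that $J$ vanishes at $q^{-\lambda}\chi$ for all $\lambda$ in arbitrarily large cubes of $\mathbf Z^n$. These points are Zariski dense, contradicting $J\ne0$. So $J$ has no zero, and $1\in\mathcal I$. ∎

### 6.2. Proof of Theorem 1.3

By Theorem 1.2, Proposition 6.1 and (3), it remains to show that $H_n(q,t)$ and $H_n(q,tq)$ are Morita equivalent.

Let $\mathcal N\subset\mathcal A$ be the algebra generated by the $x_j^{\pm1}$, by $\pi^{\pm1}$, and by the divided differences $(x_i-x_{i+1})^{-1}(1-s_i)$. Products along reduced words form a basis of $\mathcal N$ over $\mathbf C[x^{\pm1}]$, by Kostant and Kumar [8]. Consequently, if $w$ has maximal length in an element $\sum f_ww\in\mathcal N$, then
$$f_w\prod_{\alpha\in I(w)}(x^\alpha-1)\in\mathbf C[x^{\pm1}].\tag{14}$$

For a root $\alpha$, let $\operatorname{ord}_\alpha$ be the order of vanishing along $tx^\alpha=1$. Since $t^2\notin q^{\mathbf Z}$, these divisors are distinct, and coefficients of elements of $\mathcal N$ have no poles along them. For integer-valued functions $\nu,\nu'$ on the roots, define
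$$M(\nu,\nu')=\Bigl\{\sum f_ww\in\mathcal N:\ \operatorname{ord}_\alpha f_w\ge\nu(\alpha)-\nu'(w^{-1}\alpha)\text{ for all }\alpha,w\Bigr\}.$$
Multiplication in $\mathcal A$ gives $M(\nu,\nu')M(\nu',\nu'')\subset M(\nu,\nu'')$.

Let $\nu_0$ be the indicator function of the positive roots. As in [6], we have $M(\nu_0,\nu_0)=H_n(q,t)$. Indeed, the left side is an algebra containing the generators of the right side. Conversely, (14) and the vanishing conditions show that a coefficient of maximal length in an element of $M(\nu_0,\nu_0)$ is a Laurent polynomial times the leading coefficient (6) of $T_w$. We subtract that multiple of $T_w$ and continue by induction.

Applying the same statement to $tq$ gives $H_n(q,tq)=M(\nu_1,\nu_1)$, where $\nu_1(a,b,m)=\nu_0(a,b,m+1)$.

The functions $\nu_0$ and $\nu_1$ differ at only finitely many roots. Hence both $M(\nu_0,\nu_1)$ and $M(\nu_1,\nu_0)$ contain a nonzero Laurent polynomial. They form a Morita context between the two algebras, and both trace ideals are nonzero. By Proposition 6.1 these ideals are the whole algebras, so the context is an equivalence. ∎

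## References

1. Yu. Berest, P. Etingof and V. Ginzburg, *Morita equivalence of Cherednik algebras*, J. Reine Angew. Math. 568 (2004).
2. Yu. Berest, A. Ramadoss and X. Tang, *The Picard group of a noncommutative algebraic torus*, J. Noncommut. Geom. 7 (2013).
3. I. Cherednik, *Double affine Hecke algebras*, London Math. Soc. Lecture Note Series 319, 2005.
4. C. Corrales-Rodrigáñez and R. Schoof, *The support problem and its elliptic analogue*, J. Number Theory 64 (1997).
5. G. Elek, *The rank of finitely generated modules over group algebras*, Proc. Amer. Math. Soc. 131 (2003).
6. V. Ginzburg, M. Kapranov and E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997).
7. T. Hodges, *Morita equivalence of primitive factors of $U(\mathfrak{sl}(2))$*, Contemp. Math. 139 (1992).
8. B. Kostant and S. Kumar, *$T$-equivariant $K$-theory of generalized flag varieties*, J. Differential Geom. 32 (1990).
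9. I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge Tracts in Math. 157, 2003.
10. A. Oblomkov, *Double affine Hecke algebras and Calogero–Moser spaces*, Represent. Theory 8 (2004).
11. G. Pólya, *Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen*, J. Reine Angew. Math. 151 (1921).
12. T. Suzuki and M. Vazirani, *Tableaux on periodic skew diagrams and irreducible representations of the double affine Hecke algebra of type A*, Int. Math. Res. Not. (2005).
13. A. Tikaradze, *Derived invariants of the fixed ring of enveloping algebras of semisimple Lie algebras*, Math. Z. 297 (2021).
14. M. Varagnolo and E. Vasserot, *Double affine Hecke algebras at roots of unity*, Represent. Theory 14 (2010).
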